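\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{invariant*}{Theorem on Invariant Ideals}
\newtheorem*{flag*}{Theorem on Flag Minors}
\newtheorem*{residual*}{Theorem on Residual Intersections and Huneke--Ulrich Ideals}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
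\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein--Sato polynomials of invariant ideals]{Reduction and stability for Bernstein--Sato polynomials of invariant ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a reduction theorem which passes from the Bernstein--Sato polynomial of an ideal invariant under a reductive group to that of its restriction to a linear subspace. It expresses the $b$-function of every $\GL_m$-invariant ideal on $m\times n$ matrices in terms of $n\times n$ matrices, and it implies that for large $m$ the degree of the $b$-function is constant and its roots are linear in $m$. We use it to determine the $b$-functions of generic residual intersections of complete intersections and of the Huneke--Ulrich ideals, and to identify those of all sums of products of ideals of flag minors with $b$-functions of monomial ideals. The Strong Monodromy Conjecture follows for these three families.
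\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_1,\cdots,x_N]$, and let $f,g\in S$ be non-zero. The \defi{$b$-function of $f$ with numerator $g$} is the monic polynomial $b_{f,g}(s)$ of least degree that satisfies
\[P(s)\cdot gf^{s+1}=b_{f,g}(s)\cdot gf^s\]
for a differential operator $P(s)$ with coefficients in $S[s]$. For $g=1$ this is the \defi{Bernstein--Sato polynomial} $b_f(s)$. Budur, Musta\c{t}\u{a} and Saito \cite{BMS} defined the analogous polynomials $b_{I,g}(s)$ and $b_I(s)$ for an ideal $I\subset S$. Few of them are known when $I$ is not principal. L\H{o}rincz, Raicu, Walther and Weyman \cite{LRWW} computed $b_I(s)$ for the maximal minors of a generic $m\times n$ matrix and for the sub-maximal Pfaffians of a generic skew-symmetric matrix of odd size. They noticed that the answers are translates of the $b$-functions of the determinant and of the Pfaffian. We show that this is an instance of a principle valid for all invariant ideals.

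Fix $n$ and some auxiliary variables $z$, and let $\GL_m$ act on $S_m=\C[z,x_{ij}:i\leq m,j\leq n]$ by row operations. Given a non-zero $\GL_n$-invariant ideal $I^{(n)}\subset S_n$, let $I^{(m)}\subset S_m$ be the smallest $\GL_m$-invariant ideal that contains it. For $m\geq n$, every non-zero $\GL_m$-invariant ideal of $S_m$ arises in this way. Examples include the ideals of $p\times p$ minors, sums of such ideals for arbitrary sets of columns, and the ideals of the secant varieties of $\mathbb{P}^{m-1}\times V$ for any $V\subset\mathbb{P}^{n-1}$.

\begin{invariant*}[Theorems~\ref{thm:matrices} and~\ref{thm:stability}]
For all $m\geq n$ we have
\[b_{I^{(m)}}(s)=b_{I^{(n)},\,\det^{m-n}}(s).\]
Moreover, there are rational numbers $a_i\geq 0$ and $c_i>0$, $i=1,\cdots,d$, such that for all sufficiently large $m$
\[b_{I^{(m)}}(s)=\prod_{i=1}^d\bigl(s+a_i\cdot(m-n)+c_i\bigr).\]
\end{invariant*}

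For $I^{(n)}=(\det)$ the first formula reads $b_{I^{(m)}}(s)=b_{\det}(s+m-n)$, which is the main theorem of \cite{LRWW}. The second adds the $b$-function to the invariants of ideals in twisted commutative algebras that behave uniformly in $m$ (see \cite{SS}).

The first formula is a special case of the Reduction Theorem (Theorem~\ref{thm:reduction}). That theorem concerns a representation $X$ of a reductive group and a suitable one-parameter subgroup with fixed space $X_0$. It compares $b_I(s)$ with $b_{I_0,J}(s)$, where $I_0$ is the restriction of $I$ to $X_0$ and $J$ is an explicit Jacobian. Two further applications follow. For $j\leq n\leq m$, let $I_j$ be generated by the $j\times j$ minors of the first $j$ columns of $(x_{ij})$, and let $\m_j=(x_{jj},x_{j+1,j},\cdots,x_{mj})$.

\begin{flag*}[Theorem~\ref{thm:flag}]
For any finite non-empty set $\Lambda$ of partitions with at most $n$ parts, the ideals
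\[\sum_{\lambda\in\Lambda}I_1^{\lambda_1-\lambda_2}I_2^{\lambda_2-\lambda_3}\cdots I_n^{\lambda_n}\qquad\text{and}\qquad\sum_{\lambda\in\Lambda}\m_1^{\lambda_1}\m_2^{\lambda_2}\cdots\m_n^{\lambda_n}\]
have the same $b$-function.
\end{flag*}

The second ideal is monomial, so the roots are given by the combinatorial rule of \cite{BMS2}.

\begin{residual*}[Theorem~\ref{thm:residual}]
Let $x$ be a generic column vector.

(a) If $A$ is a generic $m\times r$ matrix, $m\geq r\geq 2$, and $I$ is generated by the entries of $Ax$ and the $r\times r$ minors of $A$, then $b_I(s)=\prod_{i=0}^{r-1}(s+m+i)$.

(b) If $A$ is a generic $2n\times 2n$ skew-symmetric matrix, $n\geq 2$, and $I$ is generated by the entries of $Ax$ and by $\Pf(A)$, then $b_I(s)=\prod_{i=0}^{n-1}(s+2n-1+2i)$.
\end{residual*}

The ideals in (a) are the generic residual intersections of a complete intersection \cite{HU2}, and those in (b) are the Gorenstein ideals of deviation two from \cite{HU1}.

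The closest earlier results are \cite{LRWW}, its extension to powers of the ideal of maximal minors in \cite{Lor}, and the decomposition formulas for $b$-functions of semi-invariants in \cite{SaSu,Lor}. All of these require a multiplicity one hypothesis, which makes an invariant operator act by a scalar. We avoid it by comparing entire rings of invariant operators, as Harish-Chandra did with radial parts (see \cite{BLNS} for polar representations). The map we use is the projection to the Cartan subquotient \cite{Los}, and the underlying geometry is Kempf's collapsing of homogeneous bundles \cite{Kem}. Encoding an ideal by the function $\sum y_if_i$ is an idea of Musta\c{t}\u{a} \cite{Mus}.

We also verify the Strong Monodromy Conjecture for the families in the last two theorems. We do not prove it for all invariant ideals, and the stability theorem does not provide closed formulas for the numbers $a_i,c_i$.

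\subsection*{Organization}
Section~\ref{sec:prelim} collects the facts we need about $b$-functions and representations. In Section~\ref{sec:reduction} we compute radial parts and prove the Reduction Theorem. Stability is proved in Section~\ref{sec:stability}, and the explicit families are treated in Section~\ref{sec:explicit}. Section~\ref{sec:SMC} deals with zeta functions.

\subsection*{Notation and conventions}
We work over $\C$. Ideals are non-zero, and $G$ is a connected reductive group with Lie algebra $\g$. The Weyl algebra of a vector space $W$ is $\D_W$. The irreducible $\GL_m$-module of highest weight $\lambda$ is $S_\lambda\C^m$. For a tuple $\mu$ of non-negative integers, $\mu^+$ is the partition obtained by sorting it.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $b$-function of an ideal}\label{subsec:b}
Let $f:X\to T$ be a polynomial map of vector spaces whose components $f_1,\cdots,f_r$ generate $I\subset\C[X]$. Let $y_1,\cdots,y_r$ be the dual coordinates on $T^*$, and set
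\[W=X\times T^*,\qquad F=\sum_i y_if_i,\qquad\theta=\sum_i y_i\p_{y_i}.\]
We grade $\D_W$ by $\deg y_i=1$, $\deg\p_{y_i}=-1$, with $\D_X$ in degree zero. For $0\neq g\in\C[X]$, the polynomial $b_{I,g}(s)$ is the monic generator of the ideal of all $b(s)$ such that
\begin{equation}\label{eq:defb}
b(\theta)\cdot ge^F\in(\D_W)_{<0}\cdot ge^F.
\end{equation}
This is the definition of \cite{BMS} in terms of the $V$-filtration, after the Fourier transform $t_i\mapsto\p_{y_i}$, $\p_{t_i}\mapsto-y_i$, which takes $\delta(t-f)$ to $e^F$ and $-\sum\p_{t_i}t_i$ to $\theta$. It is independent of the generators, and $b_I=b_{I,1}$. We regard $e^F=\sum F^j/j!$ as a power series in $y$, so identities may be checked one degree at a time.

We use three standard properties from \cite{BMS}. Restricting to an open set replaces $b_I$ by a divisor of it. Taking the product with a smooth variety does not change $b_I$. Adjoining $q$ new variables to both the ring and the ideal replaces $b_I(s)$ by $b_I(s+q)$. We also use the Cayley identities \cite{CSS}: if $h$ is the generic $n\times n$ determinant or the generic $2n\times 2n$ Pfaffian, then $h(\p)\cdot h^{s+1}=b_h(s)\cdot h^s$, where
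\begin{equation}\label{eq:cayley}
b_{\det}(s)=\prod_{i=1}^n(s+i),\qquad b_{\Pf}(s)=\prod_{i=0}^{n-1}(s+2i+1).
\end{equation}

\subsection{Representation theory}
Fix a one-parameter subgroup $\gamma:\C^*\to G$. Every $G$-module splits as $V=V_-\oplus V_0\oplus V_+$ according to the signs of the weights of $\gamma$. Let $L$ be the centralizer of $\gamma$, let $\mathsf{P}$ be the parabolic subgroup with Lie algebra $\g_0\oplus\g_+$, and let $N$ be the unipotent subgroup with Lie algebra $\g_-$.

\begin{lemma}\label{lem:full}
If $M,M'$ are finite dimensional $G$-modules with $M_+=M'_+=0$, then the restriction map $\Hom_G(M,M')\to\Hom_L(M_0,M'_0)$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $M,M'$ are irreducible and that $M_0,M_0'\neq 0$. The subspace of $M$ killed by $\g_+$ is an irreducible $L$-module with the same highest weight as $M$. It contains $M_0$, so it equals $M_0$. The same holds for $M'$. Hence $M_0\simeq M'_0$ implies $M\simeq M'$, and Schur's Lemma finishes the proof.
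\end{proof}

For flag minors we need Kumar's form of the Parthasarathy--Ranga Rao--Varadarajan conjecture.

\begin{theorem}[\cite{Kum}]\label{thm:PRV}
Let $v_\nu\in S_\nu\C^m$ be a highest weight vector, and let $v_a\in S_{a^+}\C^m$ be a non-zero vector of weight $a$. The submodule generated by $v_\nu\otimes v_a$ contains $S_{(\nu+a)^+}\C^m$.
\end{theorem}

\subsection{Equations with a parameter}
Let $\kappa$ be a new variable. The next result is the case of two functions of a theorem of Sabbah and Gyoja.

\begin{theorem}[\cite{Sab,Gyo}]\label{thm:SG}
For non-zero $F,g\in\C[W]$ there is a product $p(s,\kappa)$ of factors $\alpha s+\beta\kappa+c$, with $\alpha,\beta\in\mathbb{Z}_{\geq 0}$ and $c\in\mathbb{Q}_{>0}$, such that $p(s,\kappa)\cdot F^sg^\kappa\in\D_W[s,\kappa]\cdot F^{s+1}g^{\kappa+1}$.
\end{theorem}

\begin{lemma}\label{lem:generic}
Let a reductive group $H$ act linearly on $W$, and let $M$ be a finitely generated $\D_W^H[\kappa]$-module. For all but finitely many $k\in\C$, multiplication by $\kappa-k$ is injective on $M$. If $M\otimes\C(\kappa)\neq 0$, then also $M/(\kappa-k)M\neq 0$ for all but finitely many $k$.
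\end{lemma}

\begin{proof}
For the Bernstein filtration, with $\kappa$ in degree zero, the associated graded ring is the finitely generated commutative algebra $\C[W\times W^*]^H[\kappa]$. Choose a good filtration of $M$. By generic freeness, $\operatorname{gr}M$ becomes free over $\C[\kappa]$ after inverting some $c(\kappa)\neq 0$. Its graded pieces are then free, and so is $M[1/c]$. Both claims hold whenever $c(k)\neq 0$.
\end{proof}

\section{Reducing the $b$-function}\label{sec:reduction}

\begin{definition}
We call $\gamma$ \defi{admissible} for a $G$-module $X$ if the linear map
\[\g_-\longrightarrow X_-,\qquad\xi\longmapsto\xi\cdot x\]
is bijective for some $x\in X_0$. Its determinant $J\in\C[X_0]$ is the \defi{Jacobian}. It is defined up to a scalar and is semi-invariant under $L$.
\end{definition}

\subsection{Radial parts}
Suppose that $\gamma$ is admissible for a $G$-module $W$. Let $Y=W_0\oplus W_+$, view $J$ as a function on $Y$ through the projection to $W_0$, and let $Y^\circ=\{J\neq 0\}\subset Y$. Consider
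\[a:N\times Y\longrightarrow W,\qquad a(n,w)=n\cdot w.\]
The Jacobian determinant of $a$ at $(1,w)$ is the determinant of $\xi\mapsto(\xi\cdot w)_-$. This map is block triangular with respect to the weights of $\gamma$, with diagonal part $\xi\mapsto\xi\cdot w_0$, so its determinant is $J(w_0)$. Thus $a$ is \'etale on $N\times Y^\circ$, and in particular it is dominant.

For $w\in Y$ we have $\lim_{t\to 0}\gamma(t)w=w_0$. The restriction to $Y$ of an invariant $u\in\C[W]^G$ therefore depends only on $w_0$. It follows that
\begin{equation}\label{eq:inj}
u\longmapsto u_0=u|_{W_0}\quad\text{is injective on }\C[W]^G.
\end{equation}

Choose coordinates $(w_-,w_0,w_+)$ in which $\gamma$ is diagonal, with partial derivatives $(\p_-,\p_0,\p_+)$. Every operator is uniquely a sum of terms $w_+^\alpha\p_-^\beta\cdot Q\cdot w_-^{\alpha'}\p_+^{\beta'}$ with $Q\in\D_{W_0}$. The operators $w_-,\p_+$ have positive weights, while $w_+,\p_-$ have negative weights. In a term of weight zero, $\alpha'=\beta'=0$ therefore forces $\alpha=\beta=0$. So each $P\in\D_W^G$ can be written as
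\begin{equation}\label{eq:rho}
P=\rho(P)+P',\qquad\rho(P)\in\D_{W_0}^L,
\end{equation}
with $P'$ in the left ideal generated by the $w_-$ and the $\p_+$. The map $\rho$ respects the Bernstein filtrations, and on associated graded rings it is the restriction map
\begin{equation}\label{eq:res}
\C[W\times W^*]^G\longrightarrow\C[W_0\times W_0^*]^L.
\end{equation}

\begin{proposition}\label{prop:radial}
For all $P\in\D_W^G$ and $u\in\C[W]^G$ we have
\[J\cdot(Pu)_0=\rho(P)(J\cdot u_0).\]
\end{proposition}

\begin{proof}
Let $\delta=[1/\prod w_-]$ be the standard generator of the local cohomology of $\C[W]$ with support in $Y$. It is killed by $w_-,\p_0,\p_+$, so (\ref{eq:rho}) gives
\begin{equation}\label{eq:delta}
P\cdot(Ju_0\,\delta)=\rho(P)(Ju_0)\,\delta.
\end{equation}
We pull this identity back to $N\times Y^\circ$. Since $a$ is \'etale there, $\{1\}\times Y^\circ$ is a connected component of the preimage of $Y$. The summand of local cohomology supported on it is $\mathcal{U}(\g_-)\delta_1\otimes\C[Y^\circ]$. Here $\delta_1$ is the delta function at $1\in N$, on which $\mathcal{U}(\g_-)$ acts freely by left-invariant operators. By the change of variables formula, the component of $\delta$ in this summand is $\delta_1\otimes J^{-1}$.

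The operator $a^*P$ commutes with left translations by $N$, so
\[a^*P=1\otimes Q+\sum_i R_i\otimes Q_i,\]
where $Q,Q_i$ are operators on $Y^\circ$ and the $R_i$ are linearly independent in the augmentation ideal of $\mathcal{U}(\g_-)$. Equation (\ref{eq:delta}) becomes
\[\delta_1\otimes Qu_0+\sum_iR_i\delta_1\otimes Q_iu_0=\delta_1\otimes J^{-1}\rho(P)(Ju_0),\]
so $Qu_0=J^{-1}\rho(P)(Ju_0)$. On the other hand $a^*u=1\otimes u_0$, and the $R_i$ kill constants. Hence $a^*(Pu)=1\otimes Qu_0$, that is, $(Pu)_0=Qu_0$.
\end{proof}

\subsection{The Reduction Theorem}

\begin{theorem}\label{thm:reduction}
Let $\gamma$ be admissible for $X$, with Jacobian $J$. Let $I\subset\C[X]$ be generated by the components of a $G$-equivariant polynomial map $f:X\to T$, where $T_+=0$, and let $I_0=I\cdot\C[X_0]$. Set $W=X\times T^*$.
\begin{itemize}
\item[(a)] The polynomial $b_{I_0,J}(s)$ divides $b_I(s)$.
\item[(b)] If (\ref{eq:res}) is surjective, then $b_I(s)=b_{I_0,J}(s)$.
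\item[(c)] The map (\ref{eq:res}) is surjective if $X=X'\oplus X''$ for $G$-modules with $X'_+=0$ and $X''_-=0$.
\end{itemize}
In particular, if $X_+=0$ then $b_I(s)=b_{I_0,J}(s)$ for every $G$-invariant ideal $I$.
\end{theorem}

\begin{proof}
Since $(T^*)_-=0$, the subgroup $\gamma$ is admissible for $W$, with the same Jacobian. The function $F$ is invariant. We have $f(X_0)\subset T_0$, so $F_0$ is the function attached to $I_0$ in Section~\ref{subsec:b}. The map $\rho$ preserves the degree in $y$.

(a) Write $b_I(\theta)e^F=Pe^F$ with $P\in(\D_W)_{<0}$. Both $e^F$ and the left side are invariant, so we may replace $P$ by its $G$-invariant component. Applying Proposition~\ref{prop:radial} to the powers of $F$ gives
\[b_I(\theta)\cdot Je^{F_0}=\rho(P)\cdot Je^{F_0},\]
which is an equation of the form (\ref{eq:defb}).

(b) Write $b_{I_0,J}(\theta)\cdot Je^{F_0}=Q\cdot Je^{F_0}$ with $Q\in(\D_{W_0})_{<0}$. The left side and $Je^{F_0}$ are semi-invariant under $L$ with the same character, so we may take $Q$ to be $L$-invariant. Since (\ref{eq:res}) is surjective, so is $\rho$, by induction on the filtration. Choose $P\in(\D_W^G)_{<0}$ with $\rho(P)=Q$. By Proposition~\ref{prop:radial}, the invariant series $b_{I_0,J}(\theta)e^F-Pe^F$ vanishes on $W_0$, so it is zero by (\ref{eq:inj}). Thus $b_I$ divides $b_{I_0,J}$.

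(c) We have $W\times W^*=V\times V^*$, where $V=X'\oplus(X'')^*\oplus T$ satisfies $V_+=0$. Then $(\Sym^iV)_0=\Sym^iV_0$, and (\ref{eq:res}) is the direct sum of the maps
\[\Hom_G(\Sym^iV,\Sym^jV)\longrightarrow\Hom_L(\Sym^iV_0,\Sym^jV_0).\]
These are surjective by Lemma~\ref{lem:full}.

For the last assertion, let $T$ be the dual of a finite dimensional submodule of $\C[X]$ that generates $I$. If $X_+=0$ then $T_+=0$, and (c) applies.
\end{proof}

\subsection{Matrices and Pfaffians}\label{subsec:matrices}
We allow somewhat more generality than in the Introduction. Let $\mathsf{Q}$ be a finite direct sum of Schur functors, and set
\[X^{(m)}=\Mat_{m\times n}\times\mathsf{Q}(\C^m)^*.\]
The decomposition $\C^m=\C^n\oplus\C^{m-n}$ makes $X^{(n)}$ a subspace of $X^{(m)}$. Call an ideal of $\C[X^{(m)}]$ \defi{polynomial} if it is generated by the components of an equivariant map to a polynomial representation of $\GL_m$. The restriction to $X^{(n)}$ of a polynomial ideal is again polynomial.

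\begin{theorem}\label{thm:matrices}
Let $m\geq n$, let $I^{(m)}\subset\C[X^{(m)}]$ be a polynomial ideal, and let $I^{(n)}$ be its restriction to $X^{(n)}$. Then $b_{I^{(m)}}(s)=b_{I^{(n)},\,\det^{m-n}}(s)$.
\end{theorem}

\begin{proof}
Let $\gamma$ have weight $0$ on $\C^n$ and weight $-1$ on $\C^{m-n}$. Polynomial representations have no positive weights, and their duals have no negative weights. The fixed space is $X^{(n)}$. Both $\g_-$ and $X^{(m)}_-$ consist of $(m-n)\times n$ matrices, and the map between them is $\xi\mapsto\xi x$ for $x\in\Mat_{n\times n}$. So $J=\det^{m-n}$, and Theorem~\ref{thm:reduction}(b,c) applies.
\end{proof}

The Introduction describes the case when $\mathsf{Q}$ is constant. Every invariant ideal is then polynomial. By Cauchy's formula each irreducible submodule of $S_m$ meets $S_n$, so an invariant ideal is generated by the translates of its intersection with $S_n$. Conversely, the ideal $I^{(m)}$ of the Introduction restricts to $I^{(n)}$. Indeed, for $h\in I^{(n)}$ and $g\in\GL_m$, the restriction of $h(gx)$ is $h(g'x)$, where $g'$ is the upper left $n\times n$ block of $g$. This lies in $I^{(n)}$ because $\GL_n$ is dense in $\Mat_{n\times n}$.

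\begin{theorem}\label{thm:skew}
Let $I$ be a $\GL_{2n+1}$-invariant ideal on $\C^d\times\bigwedge^2\C^{2n+1}$, where the action on $\C^d$ is trivial, and let $I_0$ be its restriction to $\C^d\times\bigwedge^2\C^{2n}$. Then $b_I(s)=b_{I_0,\Pf^2}(s)$.
\end{theorem}

\begin{proof}
Let $\gamma$ have weights $(0,\cdots,0,-1)$. Then $X_+=0$, and the map $\g_-\to X_-$ is multiplication by the generic $2n\times 2n$ skew-symmetric matrix. So $J=\Pf^2$.
\end{proof}

\begin{remark}
For maximal minors and sub-maximal Pfaffians we get $b_{\det}(s+m-n)$ and $b_{\Pf}(s+2)$. By (\ref{eq:cayley}), these are the two formulas of \cite{LRWW}.
\end{remark}

\section{Stability of Bernstein--Sato polynomials}\label{sec:stability}

Together with Theorem~\ref{thm:matrices}, the following result proves the Theorem on Invariant Ideals.

\begin{theorem}\label{thm:stability}
For every polynomial ideal $I\subset\C[X^{(n)}]$ there are rational numbers $a_i\geq 0$ and $c_i>0$, $i=1,\cdots,d$, such that
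\[b_{I,\det^k}(s)=\prod_{i=1}^d(s+a_ik+c_i)\]
for all but finitely many integers $k\geq 0$.
\end{theorem}

We will replace $k$ by the variable $\kappa$. In general this loses information, because specializing $\D_W[\kappa]\cdot\det^\kappa$ at an integer $k\geq 0$ gives a module larger than $\D_W\cdot\det^k$. The point of the proof is that the discrepancy disappears on invariants.

Choose $f:X^{(n)}\to T$ generating $I$, with $T$ polynomial. Then $W=\Mat_{n\times n}\times E^*$, where $E=\mathsf{Q}(\C^n)\oplus T$ is a polynomial representation. Set
\[R=\C[W]^{\GL_n},\qquad\A=\D_W^{\GL_n}[\kappa],\qquad v={\det}^\kappa\cdot e^F.\]
We let $\GL_n$ act on $\C[W][\det^{-1},\kappa]\cdot v$ with $v$ fixed. This is compatible with the action of $\D_W$, since $F$ and $d\log\det$ are invariant.

\begin{lemma}\label{lem:cyclic}
We have $\A\cdot v=R[\kappa]\cdot v$.
\end{lemma}

\begin{proof}
One inclusion follows from $R\subset\A$. For the other, it suffices to show that every invariant $h\in\C[W][\det^{-1}]$ is a polynomial. For invertible $x$ and $e\in E^*$ we have $h(x,e)=h(1,x^{-1}\cdot e)$. The functional $x^{-1}\cdot e$ is the composition of $e$ with the action of $x$ on $E$, so it depends polynomially on $x$.
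\end{proof}

Write $\B=R[\kappa]\cdot v$. The degree in $y$ grades $\A$, and by Lemma~\ref{lem:cyclic} the submodules $\B_j=\A_{\leq j}\cdot v$ exhaust $\B$. Let
\[M=\B_0/\B_{-1},\qquad M_k=M/(\kappa-k)M.\]
These are cyclic modules over $\A_0=\D_W^{\GL_n\times\C^*}[\kappa]$, and $\theta$ is central in $\A_0$.

\begin{lemma}\label{lem:special}
For all but finitely many $k\geq 0$, the minimal polynomial of $\theta$ on $M_k$ is $b_{I,\det^k}$.
\end{lemma}

\begin{proof}
The $\A$-module $\bigoplus_j\B_j/\B_{j-1}$ is cyclic. By Lemma~\ref{lem:generic}, for almost all $k$ it has no $(\kappa-k)$-torsion, and then neither does $\B/\B_0$. For such $k$ the map
\[M_k\longrightarrow\B/\bigl(\B_{-1}+(\kappa-k)\B\bigr)=\frac{R\cdot\det^ke^F}{(\D_W^{\GL_n})_{<0}\cdot\det^ke^F}\]
is injective. So $b(\theta)$ kills $M_k$ exactly when (\ref{eq:defb}) holds for $g=\det^k$ with an invariant operator. As in the proof of Theorem~\ref{thm:reduction}, requiring invariance is no restriction.
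\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Theorem~\ref{thm:SG} there are operators $P_l\in\D_W[\kappa]$ with
\[p(j,\kappa)\cdot F^j{\det}^\kappa=\sum_l j^l\,P_l\cdot F^{j+1}{\det}^\kappa\qquad\text{for all }j\geq 0.\]
Taking components, we may assume that $P_l\in\A_{-1}$. Divide by $j!$ and sum over $j$. Since $\theta v=Fv$, we obtain
\[p(\theta,\kappa)\cdot v=\sum_l\theta^lP_l\,\theta\cdot v\in\B_{-1}.\]
The minimal polynomial of $\theta$ on $M\otimes\C(\kappa)$ therefore divides $p$, and it has the form
\[B(s,\kappa)=\prod_{i=1}^d(s+a_i\kappa+c_i),\qquad a_i\in\mathbb{Q}_{\geq 0},\ c_i\in\mathbb{Q}_{>0}.\]
As $M$ is cyclic, it is killed by $c(\kappa)B(\theta,\kappa)$ for some $c(\kappa)\neq 0$. Hence $B(\theta,k)$ kills $M_k$ for almost all $k$.

Let $B_i$ be obtained from $B$ by omitting the $i$-th factor, and let $M'=B_i(\theta,\kappa)M$. This is a cyclic $\A_0$-module with $M'\otimes\C(\kappa)\neq 0$. Apply Lemma~\ref{lem:generic} to $M'$ and to $M/M'$. For almost all $k$, the module $M'/(\kappa-k)M'$ is non-zero and injects into $M_k$, so $B_i(\theta,k)$ does not kill $M_k$. The minimal polynomial of $\theta$ on $M_k$ is thus $B(s,k)$, and we conclude by Lemma~\ref{lem:special}.
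\end{proof}

\section{Bernstein--Sato polynomials for flag minors and residual intersections}\label{sec:explicit}

In this section the irreducible summands of $X$ may have weights of both signs, so Theorem~\ref{thm:reduction}(c) does not suffice.

\subsection{Flag minors}

\begin{theorem}\label{thm:flag}
Both ideals in the Theorem on Flag Minors have $b$-function $b_{I_0,J}(s)$, where
\[I_0=(x_1^{\lambda_1}\cdots x_n^{\lambda_n}:\lambda\in\Lambda)\subset\C[x_1,\cdots,x_n],\qquad J=\prod_{j=1}^nx_j^{m-j}.\]
\end{theorem}

\begin{proof}
For the monomial ideal, discard the unused variables and let $\prod_j\GL_{m-j+1}$ act on $X=\prod_j\C^{m-j+1}$. Take weights $(0,-1,\cdots,-1)$ on each factor. Then $X_+=0$, and Theorem~\ref{thm:reduction} gives the claim.

For the first ideal, let $G=\GL_m\times(\C^*)^n$ act on $X=\Mat_{m\times n}$ by $(g,h)\cdot x=gxh^{-1}$. If $x^1,\cdots,x^n$ are the columns of $x$, then
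\[\Delta_\lambda(x)=\bigotimes_{j=1}^n(x^1\wedge\cdots\wedge x^j)^{\otimes(\lambda_j-\lambda_{j+1})}\]
lies in the Cartan component $S_\lambda\C^m$, and its components generate $\prod_jI_j^{\lambda_j-\lambda_{j+1}}$. Take $f=(\Delta_\lambda)_{\lambda\in\Lambda}$, with values in $T=\bigoplus_\lambda S_\lambda\C^m\otimes h^{-\lambda}$. Choose integers $w_1>\cdots>w_n>0$, and let $\gamma$ have weights $(w_1,\cdots,w_n,0,\cdots,0)$ in $\GL_m$ and $(w_1,\cdots,w_n)$ in $(\C^*)^n$.

Then $T_+=0$, and $T_0$ is the sum of the highest weight lines, with coordinates $t_\lambda$. The space $X_0$ consists of the diagonal matrices, with coordinates $x_j=x_{jj}$, and $X_-$ consists of the entries below the diagonal. The elementary matrices $E_{ij}$ with $i>j$ and $j\leq n$ form a basis of $\g_-$, and $E_{ij}\cdot x$ has the single entry $x_j$ in position $(i,j)$. So $\gamma$ is admissible, and $I_0$ and $J$ are as stated.

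It remains to prove that (\ref{eq:res}) is surjective. Note that $W\times W^*=(X\times T)\times(X\times T)^*$. The group $L$ acts on $X_0\times T_0$ through the torus with coordinates $g_{jj}/h_j$. The target of (\ref{eq:res}) is therefore spanned by the products of a monomial $x^at^b$ with a monomial in the dual variables, with exponents $(a',b')$, such that
\[a+\sum_\lambda b_\lambda\lambda=a'+\sum_\lambda b'_\lambda\lambda.\]
Call this common weight $\mu$, and let $\nu=\sum b_\lambda\lambda$.

Apply $\Delta_{a^+}$ to the columns of $x$, taken in an order that sorts $a$. This gives a $\GL_m$-equivariant map $X\to S_{a^+}\C^m$ whose restriction to $X_0$ is $x^av_a$. The Cartan product gives a map $T\to S_\nu\C^m$ whose restriction to $T_0$ is $t^bv_\nu$. By Theorem~\ref{thm:PRV} and complete reducibility, some equivariant map $S_\nu\C^m\otimes S_{a^+}\C^m\to S_{\mu^+}\C^m$ is non-zero on $v_\nu\otimes v_a$. Composing, we obtain a $\GL_m$-equivariant map
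\[\Psi:X\times T\longrightarrow S_{\mu^+}\C^m\]
of multidegree $(a,b)$, whose restriction to $X_0\times T_0$ is $x^at^b$ times a non-zero vector of weight $\mu$. In the same way $(a',b')$ gives a map $\Psi'$ from $(X\times T)^*$ to $(S_{\mu^+}\C^m)^*$. The pairing $\langle\Psi',\Psi\rangle$ is invariant under $\GL_m$. It is also invariant under $(\C^*)^n$, which scales the two factors by $h^{\mu}$ and $h^{-\mu}$. Extremal weight spaces are one-dimensional, so $\langle\Psi',\Psi\rangle$ restricts to a non-zero multiple of the given product. Theorem~\ref{thm:reduction}(b) now applies.
\end{proof}

For example, $\Lambda=\{(2,1)\}$ gives $b_{I_1I_2}(s)=(s+\frac m2)(s+\frac{m+1}2)(s+m-1)$. Different slopes $a_i$ can thus occur in Theorem~\ref{thm:stability}.

\subsection{Residual intersections and Huneke--Ulrich ideals}

\begin{theorem}\label{thm:residual}
The ideal generated by $Ax$ and the maximal minors of a generic $m\times r$ matrix $A$, $m\geq r\geq 2$, has $b$-function $\prod_{i=0}^{r-1}(s+m+i)$. The ideal $(Ax,\Pf(A))$, for $A$ generic skew-symmetric of size $2n\geq 4$, has $b$-function $\prod_{i=0}^{n-1}(s+2n-1+2i)$.
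\end{theorem}

\begin{proof}
In each case we find an admissible $\gamma$ such that $X_0$ has coordinates $u,w$ and the entries of a matrix $A'$, and such that, up to signs,
\begin{equation}\label{eq:shape}
f|_{X_0}=(wu,\ w\cdot h(A')),\qquad J=w^{p-1}u^{q-1}h^k.
\end{equation}

In the first case let $G=\GL_r\times\GL_m$ act on $X=\C^r\oplus\Hom(\C^r,\C^m)$, and let $f=(Ax,\bigwedge^rA)$. Give $\C^r$ the weights $(0,-1,\cdots,-1)$. Give $\C^m$ the same weights, followed by $m-r$ weights equal to $-2$. Then $T_+=0$, and $X_0$ has coordinates $u=x_1$, $w=A_{11}$ and $A'=(A_{ij})_{2\leq i,j\leq r}$. The map $\g_-\to X_-$ is block triangular, with three diagonal blocks. The first column of $\mathfrak{gl}_r$ goes to $x_2,\cdots,x_r$ by multiplication by $u$. The first column of $\mathfrak{gl}_m$ goes to $A_{21},\cdots,A_{m1}$ by multiplication by $w$. The remaining $(m-r)\times(r-1)$ block of $\mathfrak{gl}_m$ goes to the corresponding block of $A$ by multiplication by $A'$. So (\ref{eq:shape}) holds with
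\[h=\det,\qquad p=m,\qquad q=r,\qquad k=m-r.\]

In the second case let $V=\C^{2n}$, let $\chi$ be the standard character of $\C^*$, and let $G=\GL_{2n}\times\C^*$ act on $X=\bigwedge^2V\oplus(V^*\otimes\chi)$. The map $f=(Ax,\Pf(A))$ takes values in $T=(V\otimes\chi)\oplus\bigwedge^{2n}V$. Give $V$ the weights $(1,0,\cdots,0,-1)$ and $\chi$ the weight $-1$. Then $T_+=0$, and $X_0$ has coordinates $u=x_{2n}$, $w=A_{1,2n}$ and $A'=(A_{ij})_{1<i,j<2n}$. The map $\g_-\to X_-$ is again block triangular. The $E_{2n,j}$ with $j<2n$ go to the $x_j$ by multiplication by $-u$, and the $E_{j1}$ with $1<j<2n$ go to the $A_{j,2n}$ by multiplication by $w$. So (\ref{eq:shape}) holds with
\[h=\Pf,\qquad p=2n-1,\qquad q=2n,\qquad k=0.\]

By (\ref{eq:cayley}), in both cases we have to prove that
\begin{equation}\label{eq:goal}
b_I(s)=(s+p)\cdot b_h(s+q+k).
\end{equation}

\emph{Upper bound.} The two summands of $T$ give decompositions $F=F_1+F_2$ and $\theta=\theta_1+\theta_2$, with $F_1,F_2$ invariant. In the standard coordinates the image of $G$ is closed under transposition, so the constant coefficient operators $F_i(\p)$ are invariant. They have degree $-1$, and their images under $\rho$ are $\pm\p_{y_1}\p_w\p_u$ and $\pm\p_{y_2}\p_wh(\p)$, where $y_1,y_2$ are the coordinates on $T_0^*$. Proposition~\ref{prop:radial} and (\ref{eq:inj}) give
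\[\begin{aligned}
F_1(\p)\cdot F_1^{i+1}F_2^j&=(i+1)(i+j+p)(i+q)\cdot F_1^iF_2^j,\\
F_2(\p)\cdot F_1^iF_2^{j+1}&=(j+1)(i+j+p)\,b_h(j+k)\cdot F_1^iF_2^j.
\end{aligned}\]
Summing over $i,j$, we find that $(\theta+p)(\theta_1+q)e^F$ and $(\theta+p)b_h(\theta_2+k)e^F$ lie in $(\D_W)_{<0}\cdot e^F$. Since $b_h(\theta+q+k)\equiv b_h(\theta_2+k)$ modulo $\theta_1+q$, the polynomial $b_I(s)$ divides the right side of (\ref{eq:goal}).

\emph{Lower bound.} Take three ideals in disjoint sets of variables. Let $\m$ and $\m'$ be generated by $p$ and $q$ variables respectively. Let $\mathfrak{b}$ be the ideal of maximal minors of a generic $(m-1)\times(r-1)$ matrix in the first case, and $\mathfrak{b}=(h)$ in the second. Then $b_{\mathfrak{b}}(s)=b_h(s+k)$. Apply the last assertion of Theorem~\ref{thm:reduction} to $I'=\m\cdot(\m'+\mathfrak{b})$, with the group $\GL_p\times\GL_q\times\GL_{m-1}$ in the first case and $\GL_p\times\GL_q$ in the second. The result is again the data (\ref{eq:shape}). So $b_{I'}=b_{I_0,J}$, and this divides $b_I$ by Theorem~\ref{thm:reduction}(a).

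Off the zero locus of $\m'$ we have $I'=\m$, with $b$-function $s+p$. Off the zero locus of $\m$ we have $I'=\m'+\mathfrak{b}$, with $b$-function $b_h(s+q+k)$. These two polynomials are coprime and both divide $b_{I'}$, which proves (\ref{eq:goal}).
\end{proof}

\section{The Strong Monodromy Conjecture}\label{sec:SMC}

Let $I\subset\C[X]$ be an ideal and let $0\neq g\in\C[X]$. Choose a log resolution $\pi:X'\to X$ of $gI$. Let $E_j$ be the components of its normal crossings divisor, let $N_j$ be the order of $I$ along $E_j$, and let $\nu_j-1$ be the order of $\pi^*(g\,dx)$. For a set $K$ of indices, $E_K^\circ$ is the locus of points lying on exactly those $E_j$ with $j\in K$. The \defi{topological zeta function} \cite{DL}
\[Z_{I,g}(s)=\sum_K\chi(E_K^\circ)\prod_{j\in K}\frac{1}{N_js+\nu_j}\]
does not depend on $\pi$, and we write $Z_I=Z_{I,1}$. The Strong Monodromy Conjecture predicts that each pole of $Z_I$ is a root of $b_I$. The version with multiplicities predicts that
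\begin{equation}\label{eq:SMC}
b_I(s)\cdot Z_I(s)\in\C[s].
\end{equation}
The counterpart of Theorem~\ref{thm:reduction} for zeta functions is a change of variables, of a kind familiar from castling transforms \cite{Loe}.

\begin{proposition}\label{prop:zeta}
In the setting of Theorem~\ref{thm:reduction}, let $Y=X_0\oplus X_+$ and suppose that $G\times^{\mathsf{P}}Y\to X$ is birational. Then $Z_I(s)=\chi(G/\mathsf{P})\cdot Z_{I_0,J}(s)$.
\end{proposition}

\begin{proof}
For $x\in Y$ the limit of $\gamma(t)f(x)$ as $t\to 0$ is $f(x_0)$. Since $T_+=0$, this forces $f(x)=f(x_0)$. On the chart $N\times Y$ the ideal $I$ thus pulls back to $I_0$, and the Jacobian determinant is $J$. The projection $Y\to X_0$ is $\mathsf{P}$-equivariant, where $\mathsf{P}$ acts on $X_0$ through $L$. If $X_0'$ is an $L$-equivariant log resolution of $JI_0$, then $G\times^{\mathsf{P}}(X_0'\times_{X_0}Y)$ is a log resolution of $I$ with the same numerical data. Its strata are bundles over $G/\mathsf{P}$ with fibers $E_K^\circ\times X_+$, and the formula follows.
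\end{proof}

The hypothesis holds in all our examples, because a general point of $X$ determines the relevant flag. The flag consists of spans of columns in Theorems~\ref{thm:matrices}, \ref{thm:skew} and~\ref{thm:flag}. In Theorem~\ref{thm:residual} it is $(\C x,\ \C Ax\subset\operatorname{im}A)$ in the first case and $\C Ax\subset\ker x$ in the second.

For the families of Section~\ref{subsec:matrices} we get $Z_{I^{(m)}}=\binom mn Z_{I^{(n)},\det^{m-n}}$, a rational function of $s$ and $m$. By Theorem~\ref{thm:stability}, condition (\ref{eq:SMC}) then holds for all large $m$ as soon as it holds for infinitely many.

We will also use the following standard observation. If $I$ is merely locally monomial on $X'$ with respect to the $E_j$, then toroidal blow-ups give
\begin{equation}\label{eq:cone}
Z_{I,g}(s)=\sum_K\chi(E_K^\circ)\int_{\mathbb{R}_{\geq 0}^K}\exp\Bigl(-s\cdot\operatorname{ord}_v(I)-\sum_j\nu_jv_j\Bigr)dv,
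\end{equation}
where $\operatorname{ord}_v$ is the monomial valuation with weights $v$.

\subsection{Flag minors}
By Proposition~\ref{prop:zeta} and Theorem~\ref{thm:flag}, the two ideals in the Theorem on Flag Minors have proportional zeta functions and equal $b$-functions. For a monomial ideal, triangulating the normal fan of the Newton polyhedron in (\ref{eq:cone}) shows that each pole is $-\ell(1,\cdots,1)$ for some facet $\{\ell=1\}$. Every such number is a root of the $b$-function \cite{BMS2,HMY}. Hence, for every sum of products of ideals of flag minors, the poles of $Z_I$ are roots of $b_I$.

\subsection{Residual intersections and Huneke--Ulrich ideals}
We use the notation of (\ref{eq:shape}) and set $Z'(s)=Z_{h,h^k}(s)=Z_h(s+k)$. The product $b_h(s+k)\cdot Z'(s)$ is a polynomial. For the determinant this is in \cite[Section~5]{LRWW}, and for the Pfaffian it follows from the sub-maximal case proved there together with Proposition~\ref{prop:zeta}. Apply (\ref{eq:cone}) to the product of the $(u,w)$-plane with a log resolution of $h$. Only strata inside $u=w=0$ contribute, since $\chi(\C^*)=0$. For $c\geq 0$ we have
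\[\int_0^\infty e^{-s\min(v,c)-qv}\,dv=\frac{q+s\,e^{-(s+q)c}}{q\,(s+q)},\]
and therefore
\[Z_{I_0,J}(s)=\frac{1}{s+p}\cdot\frac{q\,Z'(0)+s\,Z'(s+q)}{q\,(s+q)}.\]
The last numerator vanishes at $s=-q$, so the denominator of $Z_I(s)$ divides $(s+p)\cdot b_h(s+q+k)$. By (\ref{eq:goal}), both families in Theorem~\ref{thm:residual} satisfy (\ref{eq:SMC}).

\end{document}
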